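\documentclass[final,reqno]{elsarticle}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{problem}{Problem}
\def\CT{\mathcal{T}}
\def\CI{\mathcal{I}}
\def\O{\Omega}
\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\l{\lambda}
\def\PD{\Pi^{\Delta}}
\def\hdel{\widehat{\delta}}
\def\dist{\operatorname{dist}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\begin{frontmatter}

\title{A Virtual Element Method for the Transmission Eigenvalue Problem with General Contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce a $C^1$ virtual element method of arbitrary order for the transmission eigenvalue problem with a bounded index of refraction $n$. The contrast $n-1$ may vanish or change sign. We only require the continuous problem to be well posed for one value of the spectral parameter, a condition which is also necessary for stability. The polygonal elements only need to be uniformly star-shaped. The scheme is a linear eigenvalue problem whose stabilization is multiplied by the imaginary unit. We prove that it has no spurious modes, that the eigenfunctions converge quasi-optimally, and that the eigenvalues converge with double order. For real $n$ and simple real eigenvalues the estimate is two-sided, and the error is equivalent to the imaginary part of the computed eigenvalue.
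\end{abstract}
\end{frontmatter}

\section{Introduction}

This paper concerns the approximation of transmission eigenvalues by the Virtual Element Method (VEM). The VEM \cite{BBCMMR} works on general polygonal meshes and provides $H^2$-conforming spaces with few degrees of freedom \cite{BM,ChM,CHW}. Transmission eigenvalues can be recovered from scattering data, and they carry information on the index of refraction $n$ of the scatterer \cite{CCH}.

Mora and Vel\'asquez \cite{MV18} analyzed a lowest-order $C^1$-VEM for this problem, with $n\ne1$ constant and with star-shaped elements without small edges. They obtained the orders $h^{\min\{s,t\}}$ for the eigenfunctions and $h^{2\min\{s,t\}}$ for the eigenvalues, where $s$ and $t$ are Sobolev regularity exponents of the biharmonic and Laplace problems. They later treated polytopal meshes in two and three dimensions \cite{MV21}. Error estimates are also available for Argyris elements \cite{CMS}, mixed finite elements \cite{CRV,YBLH}, mixed virtual elements \cite{MWM} and isogeometric analysis \cite{LMH}. These works rest on formulations which divide by $n-1$, and they assume that $n-1$ has one strict sign in the whole domain. This excludes, for instance, a scatterer with a cavity. The continuous problem needs much less: Sylvester \cite{Syl} proved that the spectrum is discrete under a sign condition near the boundary only. We do not know of an error analysis in that generality.

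Our aim is to remove the sign condition altogether. We keep the vertex degrees of freedom of the $C^1$ space of \cite{MV18}, but we change the formulation and the stabilization. Let $\eta_h$ denote the approximation error of the generalized eigenspace in the discrete energy norm. We prove that
\[
\text{eigenspace error}\le C\eta_h,\qquad \text{error of the eigenvalue mean}\le C\eta_h^2
\]
for every bounded $n$ for which the problem is well posed at one value of the spectral parameter (Theorem~\ref{thm:main} and Section~\ref{sec:complex}). This hypothesis is necessary for stability (Lemma~\ref{lem:stab}). The order is arbitrary, and there is no restriction on small edges, on the number of edges, or on the relative size of neighboring elements. On very irregular meshes we insert additional vertices on some edges, leaving the elements unchanged. For real $n$ and a simple real eigenvalue $\l$ we show that
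\[
c\,\eta_h^2\le|\Im\l_h|\le|\l-\l_h|\le C\eta_h^2
\]
on every sufficiently fine mesh (Theorem~\ref{thm:sharp}). In the setting of \cite{MV18} on a non-convex polygon, the estimates reach the endpoint exponent, which is excluded there (Corollary~\ref{cor:rates}).

Several ingredients come from earlier work. The continuous formulation is Sylvester's \cite{Syl}. The idea that a weakly consistent stabilization can replace coercivity is due to Burman \cite{Bur}, who used a primal--dual system. Imaginary penalties were used by Feng and Wu \cite{FW} for the Helmholtz equation. Our local estimates adapt the energy minimization argument of \cite{BGS,Guan} and the boundary norms used for small edges in second-order problems \cite{BLR,BS}. The spectral part follows Babu\v{s}ka and Osborn \cite{BO}.

Section~\ref{sec:cont} presents the continuous problem and its solution operator. Section~\ref{sec:disc} contains the discrete spaces, the scheme and their properties. The spectral approximation and the error estimates are proved in Section~\ref{sec:spec}. Section~\ref{sec:ext} covers polyhedral meshes and arbitrary complex $n$. The paper is theoretical and reports no numerical experiments.

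Functions are complex valued, and $(\cdot,\cdot)$ is the $L^2(\O)$ inner product. We write $B^s$ for the Besov space $B^s_{2,\infty}(\O)$ if $s$ is not an integer, and for $H^s(\O)$ if it is; in both cases $H^s(\O)\subseteq B^s$. The notation $A\lesssim B$ means $A\le CB$ with $C$ independent of the mesh, and $A\simeq B$ means $A\lesssim B\lesssim A$. Constants may depend on $\O$, $n$, the degree, the mesh constants and the eigenvalue considered.

\section{The transmission eigenvalue problem}\label{sec:cont}

Let $\O\subset\R^2$ be a bounded Lipschitz polygon, and let $n=n_1+in_2\in L^\infty(\O)$ with $n_1,n_2$ real. Until Section~\ref{sec:complex} we assume $n_2\ge0$, which covers real and absorbing media. A number $k\neq 0$ is a transmission eigenvalue if there is a nontrivial pair $w_1,w_2\in L^2(\O)$ such that
\[
\Delta w_1+k^2nw_1=0,\qquad \Delta w_2+k^2w_2=0\quad\text{in }\O,\qquad w_1-w_2\in H_0^2(\O).
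\]
With $\l:=k^2$, $u:=(w_1-w_2)/\l$ and $v:=w_2$, this is equivalent to
\begin{equation}\label{strong}
\Delta u+(n-1)v+\l nu=0,\qquad \Delta v+\l v=0\quad\text{in }\O .
\end{equation}
Let $X:=H_0^2(\O)\times L^2(\O)$, with product norm $\|\cdot\|$. Throughout, $x=(u,v)$ and $y=(\phi,\psi)$ denote elements of $X$. Define
\begin{align*}
a(x,y)&:=(\Delta u,\psi)+(v,\Delta\phi)+((n-1)v,\psi),\\
b(x,y)&:=-(nu,\psi)-(v,\phi),\qquad\qquad L_z:=a-zb\quad(z\in\C).
\end{align*}
The weak form of \eqref{strong} is the following.

\begin{problem}\label{P1}
Find $\l\in\C$ and $0\ne x\in X$ such that $a(x,y)=\l b(x,y)$ for all $y\in X$.
\end{problem}

We identify a form with the operator it induces from $X$ to its antidual. By Rellich's theorem, $b$ is compact. Our hypothesis on $n$ is:
\begin{itemize}
\item[{\bf H}:] there exists $\l_0\in\C$ such that $L_{\l_0}$ is an isomorphism.
\end{itemize}

\begin{lemma}\label{lem:H}
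Hypothesis {\bf H} holds in each of the following cases, where $c>0$ and $N$ is a neighborhood of $\partial\O$ in $\O$:
\begin{itemize}
\item[(i)] $n$ is real, and $n-1\ge c$ in $\O$ or $n-1\le-c$ in $\O$;
\item[(ii)] $n_1\ge c$ in $\O$, and $\Re(e^{i\theta}(n-1))\ge c$ in $N$ for some $|\theta|<\pi/2$;
\item[(iii)] $n$ is real, $n\ge c$ in $\O$, and $n-1\le-c$ in $N$.
\end{itemize}
\end{lemma}
\begin{proof}
In case (i), $\Delta:H_0^2(\O)\to L^2(\O)$ is bounded below and one of the forms $\pm((n-1)v,\psi)$ is coercive. Hence Brezzi's theorem applies with $\l_0=0$. In cases (ii) and (iii), \cite[Theorem~1 and its proof]{Syl} gives $\l_0$ such that
\[
\Delta u+(n-1)v+\l_0nu=f,\qquad\Delta v+\l_0v=g
\]
has a unique solution in $X$ for all $f,g\in L^2(\O)$. Any $g\in H^{-2}(\O)$ equals $\Delta v_0$ for some $v_0\in L^2(\O)$. Subtracting $v_0$ from $v$ reduces such data to the previous case.
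\end{proof}

Under {\bf H}, the solution operator $T:X\to X$ and its adjoint $T^*$ are defined by
\[
L_{\l_0}(Tf,y)=b(f,y),\qquad L_{\l_0}(y,T^*f)=b(y,f)\qquad\forall y\in X .
\]
Both are compact. The eigenvalues of Problem~\ref{P1} are the numbers $\l=\l_0+1/\mu$, where $\mu\ne0$ is an eigenvalue of $T$. They form a discrete set.

Fix such an eigenvalue. Let $E$ be the spectral projector of $T$ for $\mu$, and $E^*$ that of $T^*$ for $\overline\mu$. The generalized eigenspaces $R(E)$ and $R(E^*)$ have the same dimension $m$. The form $L_{\l_0}$ is nondegenerate on $R(E)\times R(E^*)$, and $L_{\l_0}(Ef,x^*)=L_{\l_0}(f,x^*)$ for $f\in X$ and $x^*\in R(E^*)$.

Put $\Lambda:=\l_0+(T|_{R(E)})^{-1}$. The ascent $\alpha$ of $\l$ is the least integer with $(\Lambda-\l)^\alpha=0$. For $x\in R(E)$ write $\Lambda x=(u',v')$. Then $a(x,\cdot)=b(\Lambda x,\cdot)$, that is,
\begin{equation}\label{chain}
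\Delta u+(n-1)v+nu'=0,\qquad\Delta v+v'=0 .
\end{equation}

\begin{lemma}\label{lem:adj}
The map $x\mapsto x^\sharp:=(\overline u,\overline{v+u'})$ is an antilinear bijection from $R(E)$ onto $R(E^*)$.
\end{lemma}
\begin{proof}
Write $\Lambda^2x=(u'',v'')$, $w:=v+u'$ and $w':=v'+u''$. Applying \eqref{chain} to $x$ and to $\Lambda x$ gives
\[
\Delta u+(n-1)w+u'=0,\qquad \Delta w+nw'=0 .
\]
These equations say that $a(y,x^\sharp)=b(y,(\Lambda x)^\sharp)$ for all $y\in X$. Hence $T^*x^\sharp=(Tx)^\sharp$, and so $x^\sharp\in R(E^*)$. If $x^\sharp=0$, the first equation gives $u'=0$, so $x=0$. Since the dimensions agree, the map is onto.
\end{proof}

The next result is used only to convert the error estimates into rates. Set $s_0:=1$ if $\O$ is convex. Otherwise, let $s_0\in(1/2,1)$ be the smallest positive root of $\sin(s\omega)+s\sin\omega=0$, as $\omega$ ranges over the reentrant angles.

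\begin{lemma}\label{lem:reg}
Assume {\bf H}, $n\in W^{2,\infty}(\O)$ and $n\neq1$ at every point of $\partial\O$. Then $R(E)\subset B^{2+s_0}\times B^{s_0}$.
\end{lemma}
\begin{proof}
By \eqref{chain},
\[
\Delta^2u=(n-1)v'-2\operatorname{div}(v\nabla n)+v\Delta n-\Delta(nu')\in H^{-1}(\O).
\]
We use the regularity theory of the clamped plate \cite{BR,Gri}. If $\O$ is convex, then $u\in H^3(\O)$. Otherwise $u$ is the sum of a function in $H^{2+s_0+\varepsilon}(\O)$, for some $\varepsilon>0$, and finitely many cut-off corner functions $r^{1+s_0}\Phi(\theta)$ with $\Phi$ smooth. These belong to $B^{2+s_0}$. Finally, $v=-(\Delta u+nu')/(n-1)$ near $\partial\O$, and $v\in H^2_{\rm loc}(\O)$ because $\Delta v\in L^2(\O)$.
\end{proof}

\section{The virtual element discretization}\label{sec:disc}

Let $\CT_h$ be a partition of $\O$ into polygons $K$ of diameter $h_K$, and let $h:=\max_K h_K$. Hanging nodes count as vertices, and edges join consecutive vertices. We assume that, for a fixed $C_\CT>0$,
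\begin{itemize}
\item[{\bf A}:] each $K$ is star-shaped with respect to a ball of radius $C_\CT h_K$.
\end{itemize}
This is assumption A2 of \cite{MV18}. Their assumption A1, which excludes small edges, is not needed.

By {\bf A}, after scaling, $K$ is the image of the unit disc under a bi-Lipschitz map with uniform constants (see \cite{BS}). Therefore the trace, extension, embedding and Poincar\'e inequalities used below have uniform constants, and distance on $\partial K$ is comparable to arc length.

Define the mesh size function
\[
\delta(\xi):=\min_{K\in\CT_h}\{h_K+\dist(\xi,K)\},\qquad \xi\in\R^2.
\]
It is positive and $1$-Lipschitz, and $\delta\le h_K$ on $K$. Fix a constant $C_0\geq1$. Before defining the spaces, we bisect edges, if necessary, until
\begin{equation}\label{edges}
|e|\le C_0\,\delta(\xi)\qquad\text{for every edge $e$ and all }\xi\in e.
\end{equation}
This takes finitely many steps and does not change the elements.

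\begin{remark}\label{rem:mesh}
Suppose that touching elements have comparable diameters, as they do under A1--A2 of \cite{MV18}. Then $\delta\simeq h_K$ on $K$, so no bisection is needed if $C_0$ is large enough. Indeed, let $\xi\in\overline K$ and $\rho:=\delta(\xi)=h_{K'}+\dist(\xi,K')$. Join $\xi$ to $K'$ by a path in $\overline\O$ of length $\lesssim\rho$. By {\bf A} and an area count, only a bounded number of elements of diameter larger than $\rho$ meet this path. So a chain of touching elements of bounded length leads from $K$ to an element of diameter at most $\rho$.
\end{remark}

Fix $\ell\ge2$ and put $r:=\max\{3,\ell\}$. The local space is
\begin{align*}
W_h^K:=\{w\in H^2(K):\ &\Delta^2w\in\P_{\ell-2}(K),\quad w,\nabla w\text{ are continuous on }\partial K,\\
&w|_e\in\P_r(e),\quad \partial_\nu w|_e\in\P_{\ell-1}(e)\quad\forall e\subset\partial K\}.
\end{align*}
It contains $\P_\ell(K)$. Its degrees of freedom are:
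\begin{itemize}
\item ${\bf D_1}$: the values of $w$ and $\nabla w$ at the vertices;
\item ${\bf D_2}$: on each edge, the moments of $w$ up to degree $r-4$ and of $\partial_\nu w$ up to degree $\ell-3$;
\item ${\bf D_3}$: the moments of $w$ on $K$ up to degree $\ell-2$.
\end{itemize}
The global spaces are
\begin{gather*}
W_h:=\{w\in H_0^2(\O):w|_K\in W_h^K\ \forall K\},\\
V_h:=\{q\in L^2(\O):q|_K\in\P_{\ell-2}(K)\ \forall K\},\qquad X_h:=W_h\times V_h .
\end{gather*}
For $\ell=2$, there are three unknowns per interior vertex and two per element.

Let $\Pi$ be the $L^2$ projector onto $V_h$, and let $Q:=I-\Pi$. Define $\PD w\in\P_\ell(K)$ elementwise by
\[
\int_KD^2(w-\PD w):D^2q=0\quad\forall q\in\P_\ell(K),\qquad\int_K(w-\PD w)=0,\qquad\int_K\nabla(w-\PD w)=0 .
\]
For $w\in W_h$, integration by parts shows that $\Pi w$, $\Pi\Delta w$ and $\PD w$ are computable from the degrees of freedom. Set
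\[
\tn{w}_K^2:=\sum_{j=0}^2h_K^{2j-4}|w|_{j,K}^2 .
\]
The Poincar\'e inequality gives $\tn{w-\PD w}_K\simeq|w-\PD w|_{2,K}$. We also introduce the Hermitian forms defined by
\begin{align*}
s_{\partial K}(w,w)&:=\int_{\partial K}\int_{\partial K}\frac{|\nabla w(\xi)-\nabla w(\xi')|^2}{|\xi-\xi'|^2}+h_K^{-1}\|\nabla w\|_{0,\partial K}^2+h_K^{-3}\|w\|_{0,\partial K}^2,\\
s_K(w,w)&:=s_{\partial K}(w,w)+h_K^{-4}\|\Pi w\|_{0,K}^2 .
\end{align*}
They are computable on $W_h^K$, since the traces are piecewise polynomials. The trace theorem gives $s_K(w,w)\lesssim\tn{w}_K^2$ for all $w\in H^2(K)$.

\begin{lemma}\label{lem:norm}
The set ${\bf D_1}$--${\bf D_3}$ is unisolvent, and $s_K(w,w)\simeq\tn{w}_K^2$ for all $w\in W_h^K$.
\end{lemma}
\begin{proof}
Scale to $h_K=1$ and prescribe the degrees of freedom. They determine continuous piecewise polynomial traces $w_b$ and $G_b$ for the function and its gradient, with $G_b\cdot t=\partial_tw_b$, where $t$ is the unit tangent. They also determine $\Pi w$, and hence the number $M:=s_K(w,w)^{1/2}$.

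Extend $G_b$ to $G\in H^1(K)^2$ with $\|G\|_{1,K}\lesssim M$. We have $\int_K\operatorname{rot}G=\int_{\partial K}\partial_tw_b=0$. By Bogovski\u\i's lemma \cite[Lemma~III.3.1]{Gal}, whose constant depends only on $C_\CT$, there is $Z\in H_0^1(K)^2$ with $\operatorname{rot}Z=\operatorname{rot}G$ and $\|Z\|_{1,K}\lesssim M$. Then $G-Z=\nabla U$ for some $U\in H^2(K)$. After adding a constant, $U=w_b$ on $\partial K$ and $\|U\|_{2,K}\lesssim M$.

Next, add to $U$ a polynomial of degree $\ell-2$ multiplied by a fixed nonnegative bubble supported in the ball of {\bf A}. In this way $U$ acquires the prescribed interior moments, and still $\|U\|_{2,K}\lesssim M$.

A function $w\in U+H_0^2(K)$ with $\Pi w=\Pi U$ satisfies $\Delta^2w\in\P_{\ell-2}(K)$ if and only if it minimizes $|\cdot|_{2,K}$ among all such functions. The minimizer exists and is unique, which proves unisolvence. Moreover, $|w|_{2,K}\le|U|_{2,K}$ and $\|w-U\|_{2,K}\lesssim|w-U|_{2,K}$. Hence $\|w\|_{2,K}\lesssim M$.
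\end{proof}

\begin{lemma}\label{lem:edge}
Let $0<\sigma\le1/2$, and let $w\in H^2(K)$ satisfy $\nabla w|_{\partial K}\in H^{1/2+\sigma}(\partial K)^2$. If $w_I\in W_h^K$ has the same values ${\bf D_1}$, ${\bf D_2}$ as $w$, then
\[
s_{\partial K}(w-w_I,w-w_I)\lesssim\sum_{e\subset\partial K}|e|^{2\sigma}|\nabla w|_{1/2+\sigma,e}^2 .
\]
\end{lemma}
\begin{proof}
Let $\rho:=\nabla(w-w_I)$. On an edge $e$, the tangential component of $\nabla w_I$ is the polynomial of degree $r-1$ with the same end values and the same moments up to degree $r-3$ as $\partial_tw$. The normal component is characterized in the same way, with $\ell$ in place of $r$. On the unit interval, the map $\nabla w\mapsto\rho$ is therefore bounded in $H^{1/2+\sigma}\subset C^{0,\sigma}$ and annihilates constants. Its values vanish at the end points. By scaling,
\[
|\rho|_{1/2,e}^2+\int_e\frac{|\rho(\xi)|^2}{\dist(\xi,\partial e)}\lesssim|e|^{2\sigma}|\nabla w|_{1/2+\sigma,e}^2 .
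\]
For $\xi\in e$ we have $\int_{\partial K\setminus e}|\xi-\xi'|^{-2}d\xi'\lesssim1/\dist(\xi,\partial e)$. So the sum over $e$ of the left-hand sides bounds the double integral in $s_{\partial K}$. It also bounds the other two terms, because $|e|\le h_K$ and $\|w-w_I\|_{0,e}\le|e|\,\|\rho\|_{0,e}$.
\end{proof}

Let $Iw$ denote the interpolant defined by ${\bf D_1}$--${\bf D_3}$.

\begin{proposition}\label{prop:int}
If $0<s\le\ell-1$ and $w\in H^{2+s}(K)$, then $\tn{w-Iw}_K\lesssim h_K^s|w|_{2+s,K}$.
\end{proposition}
\begin{proof}
Let $h_K=1$. For some $p>2$ we have $H^{2+s}(K)\subset W^{2,p}(K)$. Hence the trace of $\nabla w$ lies in $W^{1-1/p,p}(\partial K)\subset H^{1/2+\sigma}(\partial K)$ for $0<\sigma<1/2-1/p$. Lemmas~\ref{lem:norm} and~\ref{lem:edge} give $\tn{Iw}_K\lesssim\|w\|_{2+s,K}$. Since $I$ reproduces $\P_\ell(K)$, the Bramble--Hilbert lemma \cite{DS} concludes the proof.
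\end{proof}

The stability analysis also needs an operator defined on all of $H_0^2(\O)$.

\begin{proposition}\label{prop:quasi}
There is a linear operator $\CI:H_0^2(\O)\to W_h$ such that
\[
\Pi\CI\phi=\Pi\phi,\qquad\sum_K\tn{\phi-\CI\phi}_K^2\lesssim|\phi|_{2,\O}^2 .
\]
\end{proposition}
\begin{proof}
Extend $\phi$ by zero. Since $\delta$ is $1$-Lipschitz, a Vitali argument (cf.\ \cite[Section~1.4]{Hor}) covers $\overline\O$ by balls $B_j$ with centers $\xi_j\in\overline\O$ and radii $r_j=\delta(\xi_j)/10$, such that the balls $4B_j$ have bounded overlap. It also gives $\theta_j\in C_0^\infty(B_j)$ with $\sum_j\theta_j=1$ on $\overline\O$ and $|D^l\theta_j|\lesssim r_j^{-l}$. Note that $\delta\simeq r_j$ on $4B_j$, and that $B_i\subset4B_j$ whenever $B_i$ meets $B_j$.

If $B_j\subset\O$, let $p_j$ be the $L^2(4B_j)$ projection of $\phi$ onto $\P_1$. Otherwise put $p_j:=0$; in this case $\phi$ vanishes on a fixed fraction of $4B_j$, because $\O$ is Lipschitz. In both cases the Poincar\'e inequality gives
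\[
|\phi-p_j|_{l,4B_j}\lesssim r_j^{2-l}|\phi|_{2,4B_j},\qquad l=0,1,2.
\]
Define $\phi_\delta:=\sum_j\theta_jp_j\in C_0^\infty(\O)$. In $\O$ we have $\phi-\phi_\delta=\sum_j\theta_j(\phi-p_j)$. In $B_j\cap\O$ we have $D^3\phi_\delta=\sum_iD^3(\theta_i(p_i-p_j))$. Inverse estimates for $p_i-p_j$ on $B_i$ and the bounded overlap then yield
\begin{equation}\label{smooth}
\sum_{l=0}^2\|\delta^{l-2}D^l(\phi-\phi_\delta)\|_{0,\O}+\|\delta D^3\phi_\delta\|_{0,\O}\lesssim|\phi|_{2,\O}.
\end{equation}

Let $\CI\phi$ take the values ${\bf D_1}$, ${\bf D_2}$ from $\phi_\delta$ and the values ${\bf D_3}$ from $\phi$. Apply Lemma~\ref{lem:norm} to $\CI\phi-\PD\phi$, and then Lemma~\ref{lem:edge} with $\sigma=1/2$ together with \eqref{edges}:
\begin{align*}
\tn{\phi-\CI\phi}_K^2&\lesssim|\phi|_{2,K}^2+s_{\partial K}(\phi-\CI\phi,\phi-\CI\phi)\\
&\lesssim|\phi|_{2,K}^2+\tn{\phi-\phi_\delta}_K^2+\int_{\partial K}\delta|D^2\phi_\delta|^2 .
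\end{align*}
The $L^1$ trace inequality, with $\delta\le h_K$ and $|\nabla\delta|\le1$, bounds the last integral by $C(|\phi_\delta|_{2,K}^2+\|\delta D^3\phi_\delta\|_{0,K}^2)$. Summing over $K$ and using \eqref{smooth} and $\delta\le h_K$ proves the claim.
\end{proof}

We now define the discrete forms. For an interior edge $e$, let $[\,\cdot\,]$ denote the jump across $e$, and let $\hat h_e$ be the smaller of the diameters of the two adjacent elements. For $p,q\in L^2(\O)$ set
\begin{align*}
J_h(p,q)&:=\sum_{e\not\subset\partial\O}\Big\{\hat h_e\big([\Pi p],[\Pi q]\big)_e+\hat h_e^3\big([\partial_\nu\Pi p],[\partial_\nu\Pi q]\big)_e\Big\},\\
g_h(p,q)&:=(Qp,Qq)+J_h(p,q)+\sum_{j=1}^2\big(Q(n_j\Pi p),Q(n_j\Pi q)\big).
\end{align*}
The last sum vanishes if $n$ is constant on each element. The stabilization and the discrete forms are
\begin{align*}
s_h(x,y)&:=\sum_Ks_K(u-\PD u,\phi-\PD\phi)+g_h(\PD u,\PD\phi)+g_h(v,\psi),\\
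a_h(x,y)&:=a(x,y)+i\,s_h(x,y),\\
b_h(x,y)&:=-(n\Pi u,\Pi\psi)-(\Pi v,\Pi\phi)+\tfrac12\big\{(\Delta u,\Pi\phi)-(\Pi u,\Delta\phi)\big\}+i\,g_h(v,\Pi\phi).
\end{align*}
All of them are computable on $X_h\times X_h$. The last two terms of $b_h$ are consistent with zero. They restore a symmetry which is used only in Theorem~\ref{thm:sharp}.

\begin{problem}\label{P2}
Find $\l_h\in\C$ and $0\ne x_h\in X_h$ such that $a_h(x_h,y_h)=\l_hb_h(x_h,y_h)$ for all $y_h\in X_h$.
\end{problem}

Let $|\cdot|_{2,h}$ be the broken $H^2$ seminorm. For $q\in L^2(\O)$ and $x\in X$ define
\begin{gather*}
|q|_g^2:=g_h(q,q),\qquad|x|_h^2:=|u-\PD u|_{2,h}^2+|u|_g^2+|v|_g^2,\\
\eta_h(x):=\dist(x,X_h)+|x|_h .
\end{gather*}
Inverse trace inequalities for polynomials give $|q|_g\lesssim\|q\|_{0,\O}$, and hence $|x|_h\lesssim\|x\|$. Consequently,
\begin{equation}\label{best}
\eta_h(x)\simeq\inf_{x_h\in X_h}\big\{\|x-x_h\|+|x_h|_h\big\}.
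\end{equation}

\begin{proposition}\label{prop:app}
For every $x\in X$, $\eta_h(x)\to0$ as $h\to0$. Moreover, for $0<s\le\ell-1$,
\[
\eta_h(x)\lesssim h^s\Big\{\|u\|_{B^{2+s}}+\|v\|_{B^s}+\sum_{j=1}^2\big(\|n_ju\|_{B^s}+\|n_jv\|_{B^s}\big)\Big\}.
\]
\end{proposition}
\begin{proof}
We have
\[
|q|_g\lesssim\|Qq\|_{0,\O}+J_h(q,q)^{1/2}+\sum_j\|Q(n_jq)\|_{0,\O}.
\]
The first two terms are $\lesssim\|q\|_{0,\O}$. They are also $\lesssim h^{\ell-1}\|q\|_{\ell-1,\O}$. Indeed, for $q\in H^{\ell-1}(\O)$ we have $[\Pi q]=-[Qq]$, while $[\partial_\nu\Pi q]$ equals $-[\partial_\nu Qq]$ if $\ell\geq3$ and vanishes if $\ell=2$; the trace inequality then applies on each element. By real interpolation these two terms are $\lesssim h^s\|q\|_{B^s}$. In the same way, $\|Q(n_jq)\|_{0,\O}\lesssim h^s\|n_jq\|_{B^s}$.

By Proposition~\ref{prop:int},
\[
\|u-Iu\|_{2,\O}+|u-\PD u|_{2,h}\lesssim h^\sigma\|u\|_{2+\sigma,\O},\qquad 0<\sigma\le\ell-1,
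\]
whether or not $u$ satisfies boundary conditions. Real interpolation gives the bound $h^s\|u\|_{B^{2+s}}$, and $Iu\in W_h$ when $u\in H_0^2(\O)$. This proves the estimate. The convergence follows from the density of smooth functions, the uniform bound $\eta_h(x)\lesssim\|x\|$, and the strong convergence $Q\to0$ in $L^2(\O)$.
\end{proof}

Put $\CI_hy:=(\CI\phi,\Pi\psi)\in X_h$, so that $\|\CI_hy\|\lesssim\|y\|$. Part (iii) of the next lemma shows that the stabilization controls the part of the residual which the discrete test functions do not detect.

\begin{lemma}\label{lem:forms}
There are numbers $\varepsilon_h$, tending to zero with $h$, such that for all $x,y\in X$ and $x_h\in X_h$:
\begin{itemize}
\item[(i)] $s_h(x_h,x_h)\simeq|x_h|_h^2$;
\item[(ii)] $|(b-b_h)(x,y)|\lesssim|x|_h|y|_h$ and $|(b-b_h)(x,y)|\le\varepsilon_h\|x\|\|y\|$;
\item[(iii)] $|a(x_h,y-\CI_hy)|+|b(x_h,y-\CI_hy)|\lesssim|x_h|_h\|y\|$.
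\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from Lemma~\ref{lem:norm} and $|u-\PD u|_g\lesssim|u-\PD u|_{2,h}$. For the other parts we use
\begin{equation}\label{osc}
\|Q\Delta u\|_{0,\O}\lesssim|u-\PD u|_{2,h},\qquad\|Qq\|_{0,\O}+\|Q(nq)\|_{0,\O}+\|Q(\overline n\Pi q)\|_{0,\O}\lesssim|q|_g .
\end{equation}

Since $(\Delta u,\phi)=(u,\Delta\phi)$,
\begin{align*}
(b_h-b)(x,y)={}&(Q(nu),Q\psi)+(Qu,Q(\overline n\Pi\psi))+(Qv,Q\phi)\\
&+\tfrac12\big\{(Qu,Q\Delta\phi)-(Q\Delta u,Q\phi)\big\}+i\,g_h(v,\Pi\phi).
\end{align*}
Thus $|(b-b_h)(x,y)|\lesssim|u|_g|y|_h+|x|_h|\phi|_g$. The seminorms $|\cdot|_g$ are uniformly bounded on $L^2(\O)$ and tend to zero pointwise. Hence they tend to zero uniformly on the unit ball of $H^2_0(\O)$, which is compact in $L^2(\O)$. This proves (ii).

For (iii), let $\rho:=\phi-\CI\phi$, so that $\Pi\rho=0$. Then $b(x_h,y-\CI_hy)=-(Q(nu_h),\psi)$. Integrating by parts on each element gives
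\begin{align*}
a(x_h,y-\CI_hy)={}&(Q\Delta u_h+Q(nv_h),\psi)\\
&+\sum_{e\not\subset\partial\O}\big\{([v_h],\partial_\nu\rho)_e-([\partial_\nu v_h],\rho)_e\big\}.
\end{align*}
The volume terms are bounded by \eqref{osc}. On each edge, take the traces of $\rho$ from the smaller adjacent element. The sum over the edges is then $\lesssim|v_h|_g(\sum_K\tn{\rho}_K^2)^{1/2}$, and Proposition~\ref{prop:quasi} applies.
\end{proof}

\section{Spectral approximation and error estimates}\label{sec:spec}

For $z\in\C$ put
\begin{equation}\label{Lh}
L_{h,z}:=a_h-zb_h=L_z+i\,s_h+z(b-b_h).
\end{equation}
We first show that the scheme is stable exactly where the continuous problem is well posed.

\begin{lemma}\label{lem:stab}
If $L_z$ is an isomorphism, there is $\beta>0$ such that, for all sufficiently small $h$,
\begin{equation}\label{infsup}
\sup_{0\neq y_h\in X_h}\frac{|L_{h,z}(x_h,y_h)|}{\|y_h\|}\ge\beta\|x_h\|\qquad\forall x_h\in X_h .
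\end{equation}
Conversely, if \eqref{infsup} holds with a fixed $\beta>0$ along a sequence of meshes with $h\to0$, then $L_z$ is an isomorphism.
\end{lemma}
\begin{proof}
Suppose that the first claim fails. Then there are meshes with $h\to0$ and $x_h\in X_h$ with $\|x_h\|=1$ such that $L_{h,z}(x_h,\cdot)\to0$ in the dual norm of $X_h$. We may assume $x_h\rightharpoonup x$.

Given $y\in X$, Proposition~\ref{prop:app} and \eqref{best} provide $y_h\to y$ with $|y_h|_h\to0$. Passing to the limit in \eqref{Lh} gives $L_z(x,y)=0$. Hence $x=0$. Since $b$ is compact, $b(x_h,\cdot)\to0$ in norm. By Lemma~\ref{lem:forms}(ii), the dual norm $\gamma_h$ of $a_h(x_h,\cdot)$ on $X_h$ therefore tends to zero.

Taking imaginary parts and using $n_2\geq0$, we get
\[
|x_h|_h^2\lesssim s_h(x_h,x_h)+(n_2v_h,v_h)=\Im a_h(x_h,x_h)\le\gamma_h .
\]
For any $y\in X$, Lemma~\ref{lem:forms} now gives
\begin{align*}
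|a(x_h,y)|&=|a_h(x_h,\CI_hy)-i\,s_h(x_h,\CI_hy)+a(x_h,y-\CI_hy)|\\
&\lesssim(\gamma_h+\gamma_h^{1/2})\|y\|.
\end{align*}
Thus $L_z(x_h,\cdot)\to0$ in the dual norm of $X$. This contradicts $\|x_h\|=1$.

For the converse, given $x\in X$, choose $x_h\to x$ with $|x_h|_h\to0$. Then \eqref{Lh} and \eqref{infsup} give $\|L_z(x,\cdot)\|\ge\beta\|x\|$. As $X_h$ is finite dimensional, \eqref{infsup} also holds with the two arguments exchanged. The same reasoning then gives $\|L_z(\cdot,y)\|\ge\beta\|y\|$ for all $y\in X$.
\end{proof}

From now on we assume {\bf H}, and that $h$ is small enough. The discrete solution operator $T_h:X\to X_h\subset X$ is defined by
\[
L_{h,\l_0}(T_hf,y_h)=b_h(f,y_h)\qquad\forall y_h\in X_h .
\]
The eigenvalues of Problem~\ref{P2} are the numbers $\l_0+1/\mu_h$, where $\mu_h\neq0$ is an eigenvalue of $T_h$.

\begin{lemma}\label{lem:conv}
We have $\|T-T_h\|\to0$ as $h\to0$. Moreover, for all $f,x^*\in X$,
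\begin{align}
\|(T-T_h)f\|&\lesssim\eta_h(Tf)+\eta_h(f),\label{e1}\\
|L_{\l_0}((T-T_h)f,x^*)|&\lesssim\big\{\eta_h(Tf)+\eta_h(f)\big\}\,\eta_h(x^*).\label{e2}
\end{align}
\end{lemma}
\begin{proof}
Let $x_I\in X_h$ be the best approximation of $Tf$. For $y_h\in X_h$,
\[
L_{h,\l_0}(T_hf-x_I,y_h)=L_{\l_0}(Tf-x_I,y_h)-i\,s_h(x_I,y_h)+(b_h-b)(f+\l_0x_I,y_h).
\]
Lemmas~\ref{lem:stab} and~\ref{lem:forms} give
\[
\|(T-T_h)f\|\lesssim\eta_h(Tf)+\min\{|f|_h,\varepsilon_h\|f\|\}.
\]
This proves \eqref{e1}. It also proves the convergence in norm, because $\eta_h\to0$ uniformly on compact sets and $T$ is compact.

Now let $y_h\in X_h$ be the best approximation of $x^*$. The definitions of $T$ and $T_h$ give
\begin{align*}
L_{\l_0}((T-T_h)f,x^*)={}&L_{\l_0}((T-T_h)f,x^*-y_h)\\
&+i\,s_h(T_hf,y_h)+(b-b_h)(f+\l_0T_hf,y_h).
\end{align*}
Here $\|x^*-y_h\|+|y_h|_h\lesssim\eta_h(x^*)$, and $|T_hf|_h\lesssim\eta_h(Tf)+\eta_h(f)$ by \eqref{e1}. Lemma~\ref{lem:forms} yields \eqref{e2}.
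\end{proof}

Let $\l$ be an eigenvalue of Problem~\ref{P1}, with algebraic multiplicity $m$ and ascent $\alpha$, and put
\[
\eta_h:=\max\{\eta_h(x):x\in R(E),\ \|x\|=1\}.
\]
Let $E_h$ be the spectral projector of $T_h$ for a small fixed disc around $\mu$. The gap between two subspaces $\mathcal X,\mathcal Y$ of $X$ is
\[
\hdel(\mathcal X,\mathcal Y):=\max\Big\{\sup_{x\in\mathcal X,\,\|x\|=1}\dist(x,\mathcal Y),\ \sup_{y\in\mathcal Y,\,\|y\|=1}\dist(y,\mathcal X)\Big\}.
\]

\begin{theorem}\label{thm:main}
Assume {\bf A} and {\bf H}. A compact subset of $\C$ without eigenvalues of Problem~\ref{P1} contains no eigenvalue of Problem~\ref{P2} for small $h$. Exactly $m$ discrete eigenvalues $\l_h^{(1)},\dots,\l_h^{(m)}$, counted with multiplicity, converge to $\l$. For small $h$,
\begin{align}
\hdel(R(E),R(E_h))&\le C\eta_h,\label{gap}\\
\Big|\l-\frac1m\sum_{j=1}^m\l_h^{(j)}\Big|+\max_j|\l-\l_h^{(j)}|^\alpha&\le C\eta_h^2 .\label{eig}
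\end{align}
\end{theorem}
\begin{proof}
The first two statements follow from $\|T-T_h\|\to0$. By \cite[Theorem~7.1]{BO},
\[
\hdel(R(E),R(E_h))\lesssim\|(T-T_h)|_{R(E)}\|.
\]
Since $R(E)$ is invariant under $T$, \eqref{e1} gives \eqref{gap}.

Next we bound the approximation error of the adjoint space. The seminorm $\eta_h(\cdot)$ is invariant under conjugation. For $x\in R(E)$,
\[
\eta_h(x^\sharp)\le\eta_h(x)+\eta_h((0,u'))\le\eta_h(x)+2|\Lambda x|_h .
\]
Lemma~\ref{lem:adj} therefore gives $\eta_h(x^*)\lesssim\eta_h\|x^*\|$ for all $x^*\in R(E^*)$.

By \eqref{gap}, $\|f-Ef\|\lesssim\eta_h\|f\|$ for $f\in R(E_h)$. Hence $E:R(E_h)\to R(E)$ is an isomorphism with uniformly bounded inverse $F_h$. The operator $\widehat T_h:=ET_hF_h$ on $R(E)$ is similar to $T_h|_{R(E_h)}$.

Take $x\in R(E)$ with $\|x\|=1$, and let $f:=F_hx$. Then $\|f-x\|\lesssim\eta_h$, so $\eta_h(f)+\eta_h(Tf)\lesssim\eta_h$. Also $(T-\widehat T_h)x=E(T-T_h)f$. By nondegeneracy of $L_{\l_0}$ on $R(E)\times R(E^*)$ and by \eqref{e2},
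\[
\|(T-\widehat T_h)x\|\lesssim\sup_{x^*\in R(E^*),\,\|x^*\|=1}|L_{\l_0}((T-T_h)f,x^*)|\lesssim\eta_h^2 .
\]
Consequently $\Lambda_h:=\l_0+\widehat T_h^{-1}$ satisfies $\|\Lambda_h-\Lambda\|\lesssim\eta_h^2$, and its eigenvalues are the $\l_h^{(j)}$. Taking traces bounds the first term in \eqref{eig}. For the second, apply $(\Lambda_h-\l)^\alpha-(\Lambda-\l)^\alpha=(\Lambda_h-\l)^\alpha$ to a unit eigenvector of $\Lambda_h$.
\end{proof}

\begin{corollary}\label{cor:rates}
Assume {\bf A} and {\bf H}, and let $0<s\le\ell-1$. Suppose that $u\in B^{2+s}$ and $v,n_ju,n_jv\in B^s$, $j=1,2$, for all $(u,v)\in R(E)$. Then the right-hand sides of \eqref{gap} and \eqref{eig} are $O(h^s)$ and $O(h^{2s})$. If $n\in W^{2,\infty}(\O)$ and $n\neq1$ on $\partial\O$, this holds with $s=s_0$.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:main}, Proposition~\ref{prop:app} and Lemma~\ref{lem:reg}.
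\end{proof}

\begin{remark}
For real constant $n\neq1$, hypothesis {\bf H} holds by Lemma~\ref{lem:H}(i). On a non-convex polygon we thus obtain the order $h^{2s_0}$, whereas the estimate in \cite{MV18} gives $h^{2s}$ only for $s<s_0$.
\end{remark}

Finally, we show that \eqref{eig} cannot be improved.

\begin{theorem}\label{thm:sharp}
Assume {\bf A} and {\bf H}, and let $n$ and $\l$ be real. For small $h$, let $\l_h$ be any of the $\l_h^{(j)}$, with eigenvector $x_h$, $\|x_h\|=1$. Then
\begin{equation}\label{lower}
\|x_h-Ex_h\|^2+\min_{x\in R(E),\,\|x\|=1}\eta_h(x)^2\le C|\Im\l_h|.
\end{equation}
In particular, if $m=1$, then
\[
|\l-\l_h|\simeq|\Im\l_h|\simeq\eta_h^2 .
\]
\end{theorem}
\begin{proof}
Test Problem~\ref{P2} with $(u_h,v_h+\overline{\l_h}\,\Pi u_h)\in X_h$. The two terms containing $g_h(v_h,\Pi u_h)$ cancel, and we obtain
\[
c_0+c_1\l_h+c_2\l_h^2+i\,s_h(x_h,x_h)=0,
\]
where
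\[
c_0=a(x_h,x_h),\qquad c_1=2\Re(n\Pi u_h,v_h)+\Re(\Delta u_h,\Pi u_h),\qquad c_2=(n\Pi u_h,\Pi u_h).
\]
These coefficients are real and bounded. Taking imaginary parts gives
\begin{equation}\label{imag}
|x_h|_h^2\simeq s_h(x_h,x_h)=-(c_1+2c_2\Re\l_h)\Im\l_h\lesssim|\Im\l_h| .
\end{equation}

For $y\in X$, the discrete equation and Lemma~\ref{lem:forms} give
\begin{align*}
|L_{\l_h}(x_h,y)|&=|L_{\l_h}(x_h,y-\CI_hy)-i\,s_h(x_h,\CI_hy)-\l_h(b-b_h)(x_h,\CI_hy)|\\
&\lesssim|x_h|_h\|y\|.
\end{align*}
Since $L_z(x,y)=L_{\l_0}((I-(z-\l_0)T)x,y)$, it follows that
\[
\|(I-(\l_h-\l_0)T)x_h\|\lesssim|x_h|_h .
\]
The operator $I-(z-\l_0)T$ commutes with $E$, and it is uniformly invertible on $\ker E$ for $z$ near $\l$. Hence $\|x_h-Ex_h\|\lesssim|x_h|_h$, and \eqref{best} gives $\eta_h(Ex_h)\lesssim|x_h|_h$. Moreover $\|Ex_h\|\to1$ by \eqref{gap}. Together with \eqref{imag}, this proves \eqref{lower}.

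If $m=1$, then \eqref{lower} and \eqref{eig} give $\eta_h^2\lesssim|\Im\l_h|\le|\l-\l_h|\lesssim\eta_h^2$.
\end{proof}

\begin{remark}
Hypothesis {\bf H} fails if $n$ is continuous and equals $1$ at a boundary point. To see this, take $x=(0,v)$, with normalized harmonic functions $v$ concentrating at that point; then $L_z(x,\cdot)\to0$ for every $z$. Such contrasts call for a different functional setting and are not covered here.
\end{remark}

\section{Extensions}\label{sec:ext}

\subsection{Polyhedral meshes}

Let $\O\subset\R^3$ be a Lipschitz polyhedron. We adopt the mesh assumptions of \cite{CHW}: elements and faces are uniformly star-shaped, and the faces and edges of $K$ have diameter comparable to $h_K$. Let $V_\ell^j(D)$ be the $H^j$-conforming virtual space of degree $\ell$ on a polytope $D$ constructed in \cite{CHW}. We use the following results of that paper.
\begin{itemize}
\item If $w\in V_\ell^2(K)$ and $F$ is a face, then $w|_F\in V_\ell^2(F)$ and $\partial_\nu w|_F\in V_{\ell-1}^1(F)$. These traces are determined by the boundary degrees of freedom, and their $L^2(F)$ projections onto $\P_\ell(F)$ and $\P_{\ell-1}(F)$ are computable.
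\item Inverse inequalities hold in $V_\ell^j(D)$, and $h_D^{-\dim D}\|w\|_{0,D}^2$ is equivalent to the sum of the squares of the scaled degrees of freedom.
\end{itemize}
Define
\[
W_h^K:=\{w\in H^2(K):\Delta^2w\in\P_{\ell-2}(K),\ w\in V_\ell^2(K)+H_0^2(K)\}.
\]
Its degrees of freedom are the boundary ones of $V_\ell^2(K)$, together with ${\bf D_3}$. Let $s_{\partial K}(w,w)$ be $h_K^{-1}$ times the sum of the squares of the scaled boundary degrees of freedom. In $J_h$, replace edges by faces.

\begin{proposition}
With these definitions, Lemma~\ref{lem:stab} and Theorems~\ref{thm:main} and~\ref{thm:sharp} hold in three dimensions. The rates $h^s$ and $h^{2s}$ hold under the first regularity assumption of Corollary~\ref{cor:rates}, for $1/2<s\le\ell-1$.
\end{proposition}
\begin{proof}
It suffices to verify Lemma~\ref{lem:norm} and Propositions~\ref{prop:int} and~\ref{prop:quasi}, since the subsequent arguments do not depend on the dimension.

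In Lemma~\ref{lem:norm}, start from the function $U\in V_\ell^2(K)$ with the given boundary degrees of freedom and zero interior ones. It satisfies $\tn{U}_K^2\lesssim s_{\partial K}(w,w)$, and the bubble correction and the minimization are unchanged. The reverse bound follows from the norm equivalence on the faces and the trace inequality.

For $s>1/2$ we have $H^{2+s}(K)\subset C^1(\overline K)$. So $I$ is bounded on $H^{2+s}(K)$, and Proposition~\ref{prop:int} follows from the Bramble--Hilbert lemma.

Finally, $\delta\simeq h_K$ on $K$ by the argument of Remark~\ref{rem:mesh}. The function $\CI\phi-I\phi_\delta$ has zero boundary degrees of freedom. Therefore
\[
\tn{\phi-\CI\phi}_K\lesssim\tn{\phi-\phi_\delta}_K+h_K|\phi_\delta|_{3,K},
\]
and \eqref{smooth} gives Proposition~\ref{prop:quasi}.
\end{proof}

\subsection{Arbitrary complex index of refraction}\label{sec:complex}

In the proof of Theorem~\ref{thm:main}, the condition $n_2\ge0$ was used only to obtain $\Im a(x,x)\geq0$ in Lemma~\ref{lem:stab}. It can be dropped by doubling the unknowns, as in \cite{Bur}. With $\l_0$ as in {\bf H}, we seek $\l_h\in\C$ and $0\neq(x_h,\tilde x_h)\in X_h\times X_h$ such that
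\begin{equation}\label{double}
\begin{aligned}
a(x_h,y_h)+i\,s_h(\tilde x_h,y_h)&=\l_hb_h(x_h,y_h)&&\forall y_h\in X_h,\\
\overline{(a-\l_0b_h)(\tilde y_h,\tilde x_h)}+i\,s_h(x_h,\tilde y_h)&=0&&\forall\tilde y_h\in X_h .
\end{aligned}
\end{equation}

\begin{proposition}
For every complex $n\in L^\infty(\O)$ satisfying {\bf H}, Theorem~\ref{thm:main} holds for \eqref{double}, with $R(E)\times\{0\}$ in place of $R(E)$.
\end{proposition}
\begin{proof}
We work on $X\times X$, with trial functions $(x,\tilde x)$ and test functions $(\tilde y,y)$. The principal form $a(x,y)+\overline{a(\tilde y,\tilde x)}$ is Hermitian, so its imaginary part vanishes on the diagonal. The stabilization is $s_h(x,\tilde y)+s_h(\tilde x,y)$.

Passing from $a$ to its adjoint only replaces $n$ by $\overline n$, which leaves $g_h$ unchanged. Hence Lemma~\ref{lem:forms}(i), (ii) and the bound for the principal form in (iii) hold for the product forms. The additional term $\overline{\l_0b(\tilde y,\tilde x)}$ is compact and is treated exactly as $\l_0b(x,y)$.

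The form $L_{\l_0}(x,y)+\overline{L_{\l_0}(\tilde y,\tilde x)}$ is an isomorphism. The solution operator is $(f,\tilde f)\mapsto(Tf,0)$, and the generalized eigenspaces are $R(E)\times\{0\}$ and, for the adjoint, $\{0\}\times R(E^*)$. The proofs of Lemmas~\ref{lem:stab} and~\ref{lem:conv} and of Theorem~\ref{thm:main} use only these facts, together with Lemma~\ref{lem:adj} and Proposition~\ref{prop:app}, which do not involve the sign of $n_2$.
\end{proof}

\end{document}
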